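\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Eigenvalues for Fisher--Hartwig symbols: a short proof]{A short proof of the eigenvalue asymptotics for Hermitian Toeplitz matrices with Fisher--Hartwig symbols}
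\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wszoła recently showed that all eigenvalues of the Toeplitz matrices with symbol $|1-z|^\alpha$, $\alpha \in (0,2)$, are described by a phase equation, with a uniform bound on the error. We give a short, self-contained proof of this theorem, with a constant that does not depend on $\alpha$. The reciprocal of a difference quotient of the symbol defines a killed random walk. Its first return to an interval yields an exact equation for the $n$th eigenvalue, and its first return to a half-line yields the phase equation. The two returns coincide unless the walk jumps over the whole interval, and this gives the error bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

To a continuous $2\pi$-periodic function $f$ with Fourier coefficients $(f_k : k \in \Z)$ one associates the Toeplitz matrices $T_N(f) = (f_{j-k} : 0 \leq j,k \leq N-1)$, and $f$ is called their symbol. The behaviour of their spectra for large $N$ is a classical subject, presented in \cite{bs}. When a smooth real symbol has just two intervals of monotonicity per period, individual eigenvalues are approximated by means of a scalar \emph{phase equation}; see \cite{bgm, dik, bbgm}.

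Here we deal with the symmetric Fisher--Hartwig symbol
\[
 g(\ph) = |1-e^{i\ph}|^\alpha = \Bigl| 2 \sin \frac{\ph}{2} \Bigr|^\alpha, \qquad \alpha \in (0,2),
\]
which has a power singularity at zero. Let $\lambda_1 \leq \ldots \leq \lambda_N$ be the eigenvalues of $T_N(g)$. Bogoya and Grudsky \cite{bg} found their asymptotics for $\alpha \in (1,2)$ and $n \geq \varepsilon N$, and Wszoła \cite{w} removed both restrictions. To state his theorem, we set
\[
 p(t) = \arccot \frac{t^\alpha - \cos(\alpha\pi/2)}{\sin(\alpha\pi/2)} = \arg\bigl(t^\alpha - e^{-i\alpha\pi/2}\bigr) \in (0,\pi)
\]
for $t > 0$, and, for $\thet \in (0,\pi)$,
\begin{equation}
\label{eq:eta}
 \eta(\thet) = \frac{2}{\pi} \int_0^\infty \frac{t}{1+t^2} \, \frac{\cos(\thet/2)}{\sqrt{t^2+\sin^2(\thet/2)}} \, p(t) \, dt .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\alpha \in (0,2)$ and $1 \leq n \leq N$. Then:
\begin{enumerate}
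\item there is exactly one $\thet_n \in (0,\pi)$ such that
\begin{equation}
\label{eq:phase}
 (N+1)\thet_n + \eta(\thet_n) = n\pi ;
\end{equation}
\item with an absolute constant $C$,
\begin{equation}
\label{eq:main}
 |\lambda_n - g(\thet_n)| \leq \frac{C}{n N^\alpha} \biggl( 1 - \frac{n}{N+1} \biggr).
\end{equation}
For $n \geq 2$, the bound holds with $C\alpha$ in place of $C$.
\end{enumerate}
\end{theorem}

Theorem~1.2 in \cite{w} is this statement with the constant $C(2-\alpha)^{-1}\alpha^{-3/2}$. It follows from Theorem~\ref{thm:main}, because $(2-\alpha)\alpha^{3/2} \leq \sqrt{2}$.

The only earlier proof known to us is the one in \cite{w}. It starts from the generalised eigenvectors of the infinite Toeplitz matrix, found by Kwaśnicki and Wszoła \cite{kw}. It then estimates their decaying parts, glues two eigenvectors with a cut-off as in \cite{k12}, bounds the residual and the norm of the resulting vector, and identifies the index of the nearby eigenvalue by Dirichlet--Neumann bracketing.

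Our proof needs none of these steps, and it uses no result from \cite{w} or \cite{kw}. We write $g(\ph)-g(\thet)$ as a constant multiple of $(\cos\thet-\cos\ph)/\psi(\ph)$, and we associate a killed random walk with $\psi$. The place of its first return to $[0,N]$ determines a phase for which the analogue of \eqref{eq:phase} is \emph{exact}, with the correct index $n$ supplied by Sylvester's law of inertia. The place of its first return to $[0,\infty)$ determines $\eta$. Thus the only quantity to be estimated is the probability of a jump longer than $N$.

Several ingredients are borrowed. Dividing by $\cos\thet-\cos\ph$ and building eigenvectors from a polynomial and its reflection is the first step of the simple-loop method \cite{bgm, bbgm, bg}. The function $F$ of Section~\ref{sec:quotient} and its positivity properties were used by Kwaśnicki \cite{k11} for operators on a half-line, and a discrete version appears in \cite{kw}. Identity \eqref{eq:wald} and its use in Lemma~\ref{lem:wh} are the classical random walk approach to Wiener--Hopf factorisation; see Chapter~XVIII in \cite{feller}. In the language of \cite{simon}, our $\Phi_N$ is a multiple of the reversed Szeg\H{o} polynomial for the weight $1/\psi$, and our $Q_j$ are paraorthogonal polynomials. Estimate \eqref{eq:coupling} is a version of Baxter's inequality \cite{baxter} with an explicit constant. Szeg\H{o} polynomials were linked to random walks already by Spitzer and Stone \cite{ss}, for weights of the type $\psi$ rather than $1/\psi$. Our contribution is to read both phases from a single walk and to combine this with the count by inertia.

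Theorem~\ref{thm:main} and its proof also give the estimates in Corollary~1.3 and Theorem~1.4 of \cite{w}, now uniformly in $\alpha$.

\begin{corollary}
\label{cor}
Write $\lambda_n = g(s_n)$ with $s_n \in (0,\pi)$, and let $U = n\pi/(N+1)$. Then
\begin{gather*}
 |(N+1)s_n + \eta(s_n) - n\pi| \leq \frac{C}{n^\alpha}, \\
 \biggl| \lambda_n - g(U) + \frac{g'(U)\eta(U)}{N+1} \biggr| \leq \frac{C}{nN^\alpha}\biggl(1-\frac{n}{N+1}\biggr) + \frac{C\alpha n^{\alpha-2}}{N^\alpha} .
\end{gather*}
\end{corollary}

\subsection{Organisation}

Section~\ref{sec:pre} treats the functions $\eta$ and $\psi$. In Section~\ref{sec:walk} we introduce the random walk, derive the exact equation and compare the two phases. Theorem~\ref{thm:main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:proofs}. That section ends with an elementary proof of the bracketing bounds of \cite{w}, which is independent of the rest.

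\section{Preliminaries}
\label{sec:pre}

\subsection{Definitions and notation}

The letter $C$ stands for absolute constants, not necessarily equal. Arguments, logarithms and powers take their principal values. We always write $z = e^{i\ph}$, and we treat periodic functions of $\ph$ as functions of $z$.

A vector $u \in \R^N$ is identified with the polynomial $u(z) = \sum_{k=0}^{N-1} u_k z^k$. Then $T_N(f)u$ lists the coefficients of $1, z, \ldots, z^{N-1}$ in the Fourier series of $fu$. If $f$ is real and even, then $T_N(f)$ is real and symmetric, and
\begin{equation}
\label{eq:form}
 \langle T_N(f)u,u\rangle = \frac{1}{2\pi}\int_{-\pi}^{\pi} f(\ph) \, |u(e^{i\ph})|^2 \, d\ph .
\end{equation}
In particular $0 < \lambda_n < 2^\alpha$, and so $\lambda_n = g(s_n)$ for a unique $s_n \in (0,\pi)$.

\subsection{Properties of \texorpdfstring{$\eta$}{eta}}

We need only the following rough bounds. The derivative is computed as in \cite{w}.

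\begin{lemma}
\label{lem:eta}
On $(0,\pi)$ we have $0 < \eta \leq 3\pi/4$ and $-1 \leq \eta' \leq 0$.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:eta} is positive and at most $p(t)/(1+t^2)$. Since $p \leq \pi$ on $(0,1)$ and $p \leq \pi/2$ on $(1,\infty)$, the first claim follows. With $\sigma = \sin(\thet/2)$, differentiation under the integral sign gives
\[
 0 \leq -\eta'(\thet) = \int_0^\infty \frac{\sigma t}{(t^2+\sigma^2)^{3/2}} \, \frac{p(t)}{\pi} \, dt \leq \int_0^\infty \frac{\sigma t}{(t^2+\sigma^2)^{3/2}} \, dt = 1 . \qedhere
\]
\end{proof}

\subsection{Difference quotient of the symbol}
\label{sec:quotient}

Until the end of Section~\ref{sec:walk} we fix $\thet \in (0,\pi)$, and we suppress the dependence on $\thet$ in the notation. Let $\sigma = \sin(\thet/2)$ and
\[
 r(\ph) = \frac{\sin^2(\ph/2)}{\sigma^2}, \qquad F(w) = \frac{1-w}{1-w^{\alpha/2}}, \qquad \psi(\ph) = F(r(\ph)),
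\]
where $F(1) = 2/\alpha$. The function $\psi$ is continuous, even and positive. Since $g(\ph) = g(\thet) \, r(\ph)^{\alpha/2}$, we have
\begin{equation}
\label{eq:quotient}
 g(\ph) - g(\thet) = \kappa \, \frac{\cos\thet - \cos\ph}{\psi(\ph)}, \qquad \text{where } \kappa = \frac{g(\thet)}{2\sigma^2} > 0 .
\end{equation}

\begin{lemma}
\label{lem:psi}
There are non-negative summable sequences $(\nu_k)$ and $(\ell_k)$ such that
\[
 \psi(\ph) = 1 + \sum_{k=1}^\infty \nu_k (1-\cos k\ph), \qquad \log\psi(\ph) = \sum_{k=1}^\infty \ell_k (1-\cos k\ph) .
\]
Moreover, $\sum_{k=1}^\infty \ell_k \sin k\thet = \eta(\thet)$.
\end{lemma}

\begin{proof}
The function $F$ is holomorphic in $\C\setminus(-\infty,0]$ and positive on $(0,\infty)$. For non-real $w$, the numbers $1-w$ and $1-w^{\alpha/2}$ lie strictly on the same side of the real axis, so $F(w) \notin (-\infty,0]$. Hence $\log F$ is holomorphic in the same domain. On the upper side of the cut, $F$ has continuous boundary values
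\[
 F(-t^{-2}+i0) = \frac{(1+t^{-2}) \, t^\alpha}{t^\alpha - e^{i\alpha\pi/2}}, \qquad t > 0,
\]
whose argument is $p(t) \in (0,\pi)$.

Let $h$ be either $F-1$ or $\log F$, and let $\omega(t) = \im h(-t^{-2}+i0)$. In both cases $\omega > 0$, and in the second case $\omega = p$. Uniformly in $\arg w$, we have $h(w) \to 0$ as $w \to 0$ and $h(w)/w \to 0$ as $|w| \to \infty$. Therefore, Cauchy's formula for $h(w)/w$ on a keyhole contour gives, for $r \geq 0$,
\begin{equation}
\label{eq:cauchy}
 h(r) = \frac{1}{\pi} \int_0^\infty \frac{r \im h(-s+i0)}{s(s+r)} \, ds = \frac{2}{\pi} \int_0^\infty \biggl( 1 - \frac{1}{1+t^2 r} \biggr) \frac{\omega(t)}{t} \, dt .
\end{equation}

For $r = r(\ph)$, the fraction $1/(1+t^2r)$ is a multiple of a Poisson kernel. Namely, define $\rho = \rho(t) \in (0,1)$ and $\gamma = \gamma(t)$ by
\[
 \frac{4\rho}{(1-\rho)^2} = \frac{t^2}{\sigma^2}, \qquad \gamma = \frac{1-\rho}{1+\rho} = \frac{\sigma}{\sqrt{t^2+\sigma^2}} .
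\]
Then $|1-\rho z|^2 = (1-\rho)^2(1+t^2r(\ph))$, and so
\[
 \gamma + 2\gamma\sum_{k=1}^\infty \rho^k z^k = \gamma \, \frac{1-\rho^2+2i\rho\sin\ph}{|1-\rho z|^2} = \frac{1}{1+t^2r(\ph)} \biggl( 1 + \frac{i\gamma t^2 \sin\ph}{2\sigma^2} \biggr).
\]
We take real and imaginary parts. Using $r(0)=0$ and $r(\thet)=1$, we get
\begin{align}
\label{eq:re}
 2\gamma\sum_{k=1}^\infty \rho^k(1-\cos k\ph) &= 1 - \frac{1}{1+t^2r(\ph)}, \\
\label{eq:im}
 2\gamma\sum_{k=1}^\infty \rho^k \sin k\thet &= \frac{t^2}{1+t^2} \, \frac{\cos(\thet/2)}{\sqrt{t^2+\sigma^2}} .
\end{align}
By \eqref{eq:cauchy}, \eqref{eq:re} and Tonelli's theorem,
\[
 h(r(\ph)) = \sum_{k=1}^\infty h_k(1-\cos k\ph), \qquad \text{where } h_k = \frac{2}{\pi}\int_0^\infty 2\gamma\rho^k \, \frac{\omega(t)}{t} \, dt \geq 0 .
\]
Integration over a period shows that $\sum_k h_k < \infty$. This proves both expansions. For $h = \log F$, Fubini's theorem and \eqref{eq:im} turn $\sum_k h_k \sin k\thet$ into the right-hand side of \eqref{eq:eta}.
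\end{proof}

\section{Random walk and the phase equation}
\label{sec:walk}

\subsection{Construction of the phases}

Let $q = (1+\sum_k \nu_k)^{-1}$, and let $(X_m : m \geq 0)$ be the following random walk on $\Z$, started at $X_0 = 0$. At each step, independently of the past, it jumps by $k$ or by $-k$ with probability $q\nu_k/2$ each ($k \geq 1$), and with the remaining probability $q$ it is killed, that is, sent for good to an extra state $\dagger$. With the convention $z^\dagger = 0$, Lemma~\ref{lem:psi} says that
\[
 1 - \ex z^{X_1} = q\psi(\ph) .
\]
For $M \in \{N,\infty\}$, let $\tau_M$ be the first time $m \geq 1$ at which $X_m = \dagger$ or $0 \leq X_m \leq M$. Then $1 \leq \ex\tau_M \leq 1/q$, so the functions
\[
 \Phi_M(z) = 1 - \ex z^{X_{\tau_M}}, \qquad G_M(z) = q \, \ex \sum_{m=0}^{\tau_M-1} z^{X_m}
\]
have absolutely convergent Fourier series with real coefficients. By the definition of $\tau_M$:
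\begin{itemize}
\item[(a)] $\Phi_N$ is a polynomial of degree at most $N$ with constant term $1-\pr(X_{\tau_N}=0) > 0$, and $G_N$ contains none of the powers $z, z^2, \ldots, z^N$;
\item[(b)] $\Phi_\infty$ contains no negative powers of $z$, and $G_\infty$ contains no positive ones.
\end{itemize}
The event $\{\tau_M > m\}$ depends only on the first $m$ steps. Hence, by telescoping,
\begin{equation}
\label{eq:wald}
 \Phi_M(z) = \sum_{m=0}^\infty \ex\bigl[ z^{X_m} - z^{X_{m+1}} ; \, \tau_M > m \bigr] = \psi(\ph) \, G_M(z) .
\end{equation}
Since $\psi(0)=1$, it follows that
\begin{equation}
\label{eq:positive}
 \re\Phi_M(z) \geq \Phi_M(1) = q \, \ex\tau_M > 0 .
\end{equation}
We may thus define the phases
\[
 \eta_M(\ph) = -2\arg\Phi_M(e^{i\ph}) \in (-\pi,\pi) .
\]
They are continuous functions of $\ph$, and they vanish at $0$ and at $\pi$.

\subsection{The exact phase equation}

We begin with $M = N$.

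\begin{proposition}
\label{prop:exact}
If $g(\thet) = \lambda_n$, then $(N+1)\thet + \eta_N(\thet) = n\pi$.
\end{proposition}

\begin{proof}
By the intermediate value theorem, there are $0 < \ph_1 < \ldots < \ph_N < \pi$ such that $(N+1)\ph_j + \eta_N(\ph_j) = j\pi$. We will show that $\thet = \ph_n$. By (a),
\[
 Q_j(z) = \Phi_N(z) - (-1)^j z^{N+1}\Phi_N(z^{-1})
\]
is a real polynomial of degree $N+1$. As $\Phi_N(z^{-1})/\Phi_N(z) = e^{i\eta_N(\ph)}$, it vanishes at $e^{i\ph_j}$, and hence also at $e^{-i\ph_j}$. Thus, for some non-zero $u_j \in \R^N$,
\[
 Q_j(z) = (z^2 - 2z\cos\ph_j + 1) \, u_j(z) = 2z(\cos\ph - \cos\ph_j) \, u_j(z) .
\]
We divide this by the even function $\psi$ and apply \eqref{eq:wald}:
\[
 2z \, \frac{\cos\ph-\cos\ph_j}{\psi(\ph)} \, u_j(z) = G_N(z) - (-1)^j z^{N+1} G_N(z^{-1}) .
\]
By (a), the right-hand side contains none of the powers $z, \ldots, z^N$. In terms of the matrices $B = T_N(1/\psi)$ and $D = T_N(\cos/\psi)$, this means that
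\[
 Du_j = (\cos\ph_j) Bu_j .
\]

Both matrices are symmetric, $B$ is positive definite by \eqref{eq:form}, and the numbers $\cos\ph_j$ are distinct. So, after rescaling, $u_1, \ldots, u_N$ is an orthonormal basis for the inner product $\langle Bu,v\rangle$. By \eqref{eq:quotient},
\[
 T_N(g) - g(\thet)I = \kappa\bigl((\cos\thet)B - D\bigr).
\]
In our basis, the quadratic form of this matrix is diagonal, with entries $\kappa(\cos\thet-\cos\ph_j)$ that increase with $j$. By Sylvester's law of inertia, this sequence has as many negative, zero and positive terms as the non-decreasing sequence $\lambda_j - g(\thet)$. The latter vanishes at $j = n$, and therefore $\cos\thet = \cos\ph_n$.
\end{proof}

\subsection{Comparison of the phases}

We now identify $\eta_\infty(\thet)$ and show that $\eta_N$ is close to $\eta_\infty$.

\begin{lemma}
\label{lem:wh}
We have $\eta_\infty(\thet) = \eta(\thet)$.
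\end{lemma}

\begin{proof}
Let $A(z) = \exp(\frac12\sum_{k \geq 1} \ell_k(1-z^k))$. Both $A$ and $1/A$ are absolutely convergent power series, and $\psi(\ph) = A(z)A(z^{-1})$ by Lemma~\ref{lem:psi}. Identity \eqref{eq:wald} becomes
\[
 \Phi_\infty(z)/A(z) = A(z^{-1}) \, G_\infty(z) .
\]
By (b), the left-hand side contains no negative powers of $z$ and the right-hand side no positive ones. Both sides are therefore constant, and $\Phi_\infty = \Phi_\infty(1)A$. Consequently, $\eta_\infty(\ph)$ and $\sum_k \ell_k \sin k\ph$ agree modulo $2\pi$. They are continuous and vanish at $0$, so they are equal. It remains to take $\ph = \thet$ and use Lemma~\ref{lem:psi}.
\end{proof}

\begin{lemma}
\label{lem:coupling}
For every $\ph$ we have
\[
 |\eta_N(\ph) - \eta_\infty(\ph)| \leq \frac{C}{N^\alpha g(\thet)} .
\]
\end{lemma}

\begin{proof}
Let $\delta = \sum_{k>N}\nu_k$. We have $\tau_N = \tau_\infty$ unless $X_{\tau_\infty} > N$. Before time $\tau_\infty$ the walk stays in $(-\infty,0]$, so the latter event requires that $X_{m+1}-X_m > N$ for some $m < \tau_\infty$. Hence, by \eqref{eq:positive},
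\begin{equation}
\label{eq:coupling}
 |\Phi_N - \Phi_\infty| \leq 2\,\pr(X_{\tau_\infty} > N) \leq 2\sum_{m=0}^\infty \pr(\tau_\infty > m) \, \frac{q\delta}{2} = \delta q \, \ex\tau_\infty \leq \delta \, |\Phi_\infty| .
\end{equation}

Let $x = (2/N)^\alpha/g(\thet)$. It suffices to prove that $|\eta_N-\eta_\infty| \leq 6\pi x$. Since $|\eta_N-\eta_\infty| < 2\pi$, we may assume that $x \leq 1/3$. For $0 \leq \ph \leq 2/N$ we have $r(\ph)^{\alpha/2} = g(\ph)/g(\thet) \leq x$, and thus $\psi(\ph) \leq 1/(1-x) \leq 1 + 3x/2$. As in the usual truncation inequality for characteristic functions, we average over this interval:
\[
 \frac{\delta}{2} \leq \sum_{k=1}^\infty \nu_k \biggl( 1 - \frac{\sin(2k/N)}{2k/N} \biggr) = \frac{N}{2}\int_0^{2/N} (\psi(\ph)-1) \, d\ph \leq \frac{3x}{2} .
\]
So $\delta \leq 3x \leq 1$. As $\Phi_N$ and $\Phi_\infty$ have positive real parts, \eqref{eq:coupling} gives
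\[
 |\eta_N - \eta_\infty| = 2\,|\arg(\Phi_N/\Phi_\infty)| \leq 2\arcsin\delta \leq \pi\delta \leq 3\pi x . \qedhere
\]
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\subsection{Asymptotics of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta(\thet) = (N+1)\thet + \eta(\thet)$. By Lemma~\ref{lem:eta}, we have $\zeta' \geq N$ on $(0,\pi)$, $\zeta(0^+) < \pi$ and $\zeta(\pi^-) > N\pi$. This proves the first part.

For the second part, we apply the results of Section~\ref{sec:walk} with $\thet = s_n$. By Proposition~\ref{prop:exact}, $(N+1)s_n + \eta_N(s_n) = n\pi$. Lemmas~\ref{lem:wh} and~\ref{lem:coupling} now give
\begin{equation}
\label{eq:key}
 N|s_n - \thet_n| \leq |\zeta(s_n) - n\pi| = |\eta_\infty(s_n) - \eta_N(s_n)| \leq \frac{C}{N^\alpha\lambda_n} .
\end{equation}
Moreover, since $|\eta_N| < \pi$ and $|\eta| < \pi$, both $s_n$ and $\thet_n$ belong to the interval
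\[
 J = \biggl( \frac{(n-1)\pi}{N+1}, \frac{(n+1)\pi}{N+1} \biggr).
\]

If $n = 1$, then $\lambda_1$ and $g(\thet_1)$ lie between $0$ and $(2\pi/N)^\alpha$, which proves \eqref{eq:main}. Let $n \geq 2$ and $\xi \in J$. Then $\xi \leq 3s_n$, so $\sin(\xi/2) \leq 3\sin(\xi/6) \leq 3\sin(s_n/2)$, and $g(\xi) \leq 9\lambda_n$. It follows that
\[
 0 < g'(\xi) = \frac{\alpha}{2} \, g(\xi)\cot\frac{\xi}{2} \leq C\alpha\lambda_n \, \frac{\pi-\xi}{\xi} \leq C\alpha\lambda_n \, \frac{N+1-n}{n} .
\]
By the mean value theorem and \eqref{eq:key},
\[
 |\lambda_n - g(\thet_n)| \leq C\alpha \, \frac{N+1-n}{nN^{\alpha+1}} \leq \frac{C\alpha}{nN^\alpha}\biggl(1-\frac{n}{N+1}\biggr). \qedhere
\]
\end{proof}

\subsection{Approximation formulas}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $n \geq 2$, the inclusion $s_n \in J$ gives $\lambda_n \geq (2s_n/\pi)^\alpha \geq (n/(2N))^\alpha$, and the first estimate follows from \eqref{eq:key}. For $n = 1$ we use $|\eta_\infty-\eta_N| < 2\pi$ instead.

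By \eqref{eq:phase} and Lemma~\ref{lem:eta}, we have $U/4 \leq \thet_n \leq U$ and
\[
 U - \thet_n = \frac{\eta(\thet_n)}{N+1} \leq \frac{C}{N}, \qquad \biggl| U - \thet_n - \frac{\eta(U)}{N+1} \biggr| \leq \frac{C}{N^2} .
\]
Since $|g'| + |g''| \leq C\alpha(n/N)^{\alpha-2}$ on $[U/4,U]$, Taylor's formula shows that $g(\thet_n)$ differs from $g(U) - g'(U)\eta(U)/(N+1)$ by at most $C\alpha n^{\alpha-2}N^{-\alpha}$. Together with \eqref{eq:main}, this is the second estimate.
\end{proof}

\subsection{Spectral bounds}

The following bounds are Theorem~1.1 in \cite{w}, where they are derived from operator monotonicity and operator concavity. We did not use them above, but we note that the scalar Jensen inequality is enough to prove them.

\begin{proposition}
For $1 \leq n \leq N$ we have $g((n-1)\pi/N) \leq \lambda_n \leq g(n\pi/(N+1))$. Consequently, the eigenvalues are distinct.
\end{proposition}

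\begin{proof}
Let $L(\ph) = |1-z|^2$, so that $g = L^{\alpha/2}$. The tridiagonal matrix $T_N(L)$ has eigenvalues $L(j\pi/(N+1))$, $1 \leq j \leq N$, with eigenvectors $(\sin((k+1)j\pi/(N+1)))_k$. For a unit vector $u \in \R^N$, let $\mu$ be the probability measure $|u(e^{i\ph})|^2 \, d\ph/(2\pi)$ on $(-\pi,\pi)$. By \eqref{eq:form} and Jensen's inequality,
\[
 \biggl( \int L^{-1} \, d\mu \biggr)^{-\alpha/2} \leq \langle T_N(g)u,u\rangle \leq \biggl( \int L \, d\mu \biggr)^{\alpha/2} .
\]
If $u$ is in the span of the first $n$ eigenvectors of $T_N(L)$, then the right-hand side is at most $g(n\pi/(N+1))$. The minimax principle gives the upper bound.

The lower bound is trivial for $n = 1$. For $n \geq 2$, take $u = (1-z)v$, with $v$ in the span of the last $N-n+1$ eigenvectors of $T_{N-1}(L)$. Then $\int L^{-1} d\mu = \|v\|^2$ and
\[
 1 = \|u\|^2 = \langle T_{N-1}(L)v,v\rangle \geq L((n-1)\pi/N) \, \|v\|^2 .
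\]
Thus $\langle T_N(g)u,u\rangle \geq g((n-1)\pi/N)$ for all unit vectors in a subspace of dimension $N-n+1$, and the minimax principle applies again. Finally, the intervals obtained for different $n$ are disjoint.
\end{proof}

\end{document}
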